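\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\newtheorem{exam}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ns}[1]{{}^{*}#1}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\st}{st}

\begin{document}

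\title[Multiplicative semigroups and nilsystems]
{Orbits along multiplicative semigroups in tori and nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Furstenberg's $\times2\times3$ density theorem to tori and nilmanifolds of arbitrary dimension. Let $(X,T)$ be a connected minimal nilsystem of dimension $d$, and let $\Sigma\subset\N$ be a multiplicative semigroup containing $d+1$ pairwise coprime integers greater than $1$. We show that $\{T^sx:s\in\Sigma\}$ is dense for every $x\in X$. For instance, $\{2^a3^b5^c(\alpha,\beta)\}$ is dense in $\T^2$ whenever $1,\alpha,\beta$ are rationally independent. The number $d+1$ is optimal up to a factor of two.

For a general non-lacunary semigroup density can fail, but recurrence survives. In particular, $\{k!\,2^m3^n\}$ is a set of polynomial multiple recurrence at every point of every nilsystem. The proofs use the action of dilations on the Hall--Petresco group.
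\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\

Throughout, a \emph{semigroup} is a subset $\Sigma\subset\N$ that contains $1$ and is closed under multiplication. It is \emph{non-lacunary} if it contains two multiplicatively independent integers. Furstenberg \cite{F67} proved that for such a $\Sigma$ and every irrational $\alpha$, the set $\Sigma\alpha$ is dense in $\T=\R/\Z$. Thus the very sparse set of times $\{2^m3^n\}$ already sees the whole of every minimal circle rotation.

\medskip

Higher dimensions behave differently. Berend \cite{B83} characterized the commutative semigroups of toral endomorphisms whose proper closed invariant sets are finite. Scalar multiplications on $\T^d$, $d\geq2$, are not among them, and their invariant sets were studied by Meiri and Peres \cite{MP99}. Maucourant \cite{M10} showed that for a semigroup with $r$ generators there is a point of $\T^{2r}$ whose orbit closure is not homogeneous. So no fixed number of generators works in all dimensions. In the positive direction, Lindenstrauss and Wang \cite{LW12} classified the orbit closures in the product of two copies of a Cartan action of rank at least three by toral automorphisms, and they gave a counterexample in rank two. Wang \cite{W18} obtained rigidity results for commuting automorphisms of nilmanifolds.

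\medskip

More recently, Frantzikinakis, Host and Kra \cite{FHK25} proved that $\{P(2^m3^n)\}$ is dense in $\T$ for every real polynomial $P$ with an irrational non-constant coefficient. They also proved that $\{k!\,2^m3^n:k,m,n\in\N\}$ is a set of Bohr recurrence, motivated by the problem of whether it is a set of topological recurrence. By \cite{HKM16}, Bohr recurrence gives single recurrence of open sets in minimal nilsystems. In general it gives neither multiple recurrence nor the recurrence of a prescribed point.

These results leave the following questions.

\begin{ques}\label{question}\

(1) Do sufficiently many generators restore Furstenberg's theorem in dimension $d$? That is, is there $r=r(d)$ such that, along the semigroup generated by any $r$ pairwise coprime integers greater than $1$, every orbit of every minimal rotation of $\T^d$ is dense? Does the same hold for connected minimal nilsystems of dimension $d$?

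(2) Is $\{k!\,2^m3^n\}$ a set of pointwise and multiple recurrence for all nilsystems?
\end{ques}

We answer both affirmatively. To our knowledge, (1) is new already for tori.

\medskip

Our starting point is the work of Lian and Qiu \cite{LQ20} on the space of arithmetic progressions of a nilsystem. They realize the progressions starting at a given point as a nilmanifold of the Hall--Petresco group $HP_e(G)$, and they show that the commutator subgroups of this group are generated by monomial sequences $(g^{n^k})_n$. The substitution $n\mapsto sn$ raises such a sequence to the power $s^k$. So $HP_e(G)$ is graded even when $G$ is not, and multiplication of the time by $s$ becomes an endomorphism of a nilmanifold. Such dilations were used for other purposes by Frantzikinakis \cite{F04} and Konieczny \cite{K22}.

\subsection{Semigroups of large rank and density}\

The terminology below is recalled in Section \ref{prelim}.

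\begin{theorem}\label{main}
Let $(X,T)$ be a connected minimal nilsystem of dimension $d$, and let $\Sigma$ be a semigroup containing $d+1$ pairwise coprime integers greater than $1$. Then $\{T^sx:s\in\Sigma\}$ is dense in $X$ for every $x\in X$.

More generally, let $G$ be a connected, simply connected nilpotent Lie group of dimension $d$ with a lattice $\Gamma$, and let $g:\R\to G$ be a polynomial map. If $\{g(n)\Gamma:n\in\N\}$ is dense in $G/\Gamma$, then so is $\{g(s)\Gamma:s\in\Sigma\}$.
\end{theorem}

For example, suppose that $1,\alpha,\beta$ are rationally independent. Then $(s\alpha,s\beta)$ is dense in $\T^2$ along $s=2^a3^b5^c$. Applying the theorem to the Heisenberg nilmanifold, we see that $(s\alpha,s\beta,s\alpha\lfloor s\beta\rfloor)$ is dense in $\T^3$ along $s=2^a3^b5^c7^e$. No Diophantine condition is needed. Example \ref{example} shows that $\lfloor d/2\rfloor$ generators never suffice, and that coprimality cannot be weakened to multiplicative independence.

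Theorem \ref{main} follows from a statement that is uniform in $g$. It says that along $\Sigma$ the only obstructions to density are those found by Green and Tao \cite{GT12} along $\N$.

\begin{theorem}\label{finitary}
Let $G$, $\Gamma$ and $\Sigma$ be as in Theorem \ref{main}, fix a rational filtration of $G$ of degree $w$, and let $\delta>0$. There exist a finite set $F$ of nonzero horizontal characters and $C>0$ with the following property. For every $g\in HP_e(G)$ and every $M\geq1$, either
\[
\{g(s)\Gamma:s\in\Sigma,\ s\leq M\}
\]
is $\delta$-dense in $G/\Gamma$, or some $\eta\in F$ satisfies $\|\eta(X_k(g))\|\leq CM^{-k}$ for $k=1,\ldots,w$.
\end{theorem}

Here $X_k(g)$ is the coefficient of $t^k$ in $\log g(t)$, and $\|\cdot\|$ is the distance to $\Z$. Letting $M\to\infty$, we see for instance that every proper closed $\Sigma$-invariant subset of $\T^d$ lies in a finite union of proper closed subgroups.

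With infinitely many coprime generators, all orbit closures are homogeneous.

\begin{cor}\label{infinite}
Suppose that $\Sigma$ contains infinitely many pairwise coprime integers. Let $(X,T)$ be any nilsystem and $x\in X$. Then $\overline{\{T^sx:s\in\Sigma\}}$ is a union of connected components of $\overline{\{T^nx:n\in\Z\}}$.
\end{cor}

\subsection{Non-lacunary semigroups and recurrence}\

For recurrence, two generators are enough in every dimension.

\begin{theorem}\label{recurrence}
Let $\Sigma$ be a non-lacunary semigroup and let $R\subset\N$ satisfy $\Sigma R\subset R$. The following are equivalent.
\begin{enumerate}
\item $R$ contains a multiple of every positive integer.
\item For every nilsystem $(X,T)$, every $x\in X$, every neighborhood $U$ of $x$ and all $p_1,\ldots,p_l\in\Z[n]$ with zero constant terms, there is $n\in R$ with
\[
T^{p_1(n)}x,\ldots,T^{p_l(n)}x\in U.
\]
\end{enumerate}
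In particular, (2) holds for $R=\{k!\,2^m3^n:k,m,n\in\N\}$.
\end{theorem}

We do not decide whether this last set is recurrent for arbitrary minimal systems.

\medskip

Section \ref{prelim} collects the notation and the known results that we need. In Section \ref{sec:rational} we find rational points in dilation-invariant sets and deduce Theorem \ref{recurrence}. Section \ref{sec:density} contains the example and the proofs of the density theorems.

\section{Preliminaries}\label{prelim}

\subsection{Nilmanifolds and nilsystems}\

A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup. We fix a compatible metric on it. If $T$ is the translation by an element of $G$, then $(X,T)$ is a \emph{nilsystem}. We use two standard facts \cite{HK18,L05}. Every orbit closure in a nilsystem is a minimal nilsystem, whose finitely many components are nilmanifolds permuted cyclically by $T$. If $(X,T)$ is minimal and $X$ is connected, then every $T^m$, $m\in\N$, is minimal.

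From now on $G$ is connected and simply connected, with Lie algebra $\g$. Let $\g_\Q$ be the $\Q$-span of $\log\Gamma$, and let $\g_\Z$ be an additive lattice spanning $\g_\Q$. A point $\exp(v)\Gamma$ with $v\in\g_\Q$ is called \emph{rational}. A closed connected subgroup is \emph{rational} if its Lie algebra is spanned by elements of $\g_\Q$. By Mal'cev's theory (see \cite{GT12,HK18}):
\begin{itemize}
\item $Q\g_\Z\subset\log\Gamma\subset Q^{-1}\g_\Z$ for some $Q\in\N$;
\item for each $Q\in\N$, the image of $\exp(Q^{-1}\g_\Z)$ in $X$ is finite;
\item if $G'$ is a rational subgroup and $y$ is a rational point, then the stabilizer of $y$ in $G'$ is a lattice commensurable with $G'\cap\Gamma$. In particular $G'y$ is compact.
\end{itemize}

Let $E(G)$ be the $\Q$-vector space of linear forms on $\g$ that vanish on $[\g,\g]$ and take rational values on $\g_\Q$. It is nonzero if $\dim G>0$, and it does not change when $\Gamma$ is replaced by a commensurable lattice. For $\eta\in E(G)$ the map $\eta\circ\log:G\to\R$ is a homomorphism. We call $\eta$ a \emph{horizontal character} if $\eta(\log\Gamma)\subset\Z$. Every element of $E(G)$ has a nonzero integer multiple that is a horizontal character.

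A map $g:\R\to G$ is \emph{polynomial} if $\log g$ is a polynomial. The next lemma is well known.

\begin{lemma}\label{lift}
Let $(X,T)$ be a connected nilsystem and $x\in X$. Then one can write $X=G/\Gamma$, with $G$ connected and simply connected, so that $T^nx=g(n)\Gamma$ for all $n\in\Z$ and some polynomial map $g:\R\to G$.
\end{lemma}

\begin{proof}
Write $X=H/\Delta$. As $X$ is connected, $H=H^0\Delta$. Let $G$ be the universal cover of $H^0$ and let $\Gamma$ be the preimage of $\Delta\cap H^0$. Then $X=G/\Gamma$ and $T(y\Gamma)=b\,\theta(y)\Gamma$, where $b\in G$ and $\theta$ lifts the conjugation by an element of $\Delta$. Since $H$ is nilpotent, $\theta$ is unipotent, so it lies in a one-parameter group of unipotent automorphisms. If $x=x_0\Gamma$, take $g(t)=(b\theta)^tx_0\theta^{-t}$, computed in the simply connected nilpotent group $G\rtimes\R$.
\end{proof}

\subsection{Hall--Petresco groups and dilations}\

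A \emph{rational filtration of degree $w$} is a chain of rational subgroups $G=G_1\supset G_2\supset\cdots\supset G_{w+1}=\{1\}$ with $[G_i,G_j]\subset G_{i+j}$, where $G_k=\{1\}$ for $k>w$. Let $\g_k$ be the Lie algebra of $G_k$. We put
\[
HP_e(G)=\Big\{g:\R\to G\ \Big|\ \log g(t)=\sum_{k=1}^wt^kX_k(g),\ X_k(g)\in\g_k\Big\}.
\]
For the lower central series, restriction to the non-negative integers identifies this with the group used in \cite{LQ20}. Every polynomial map $g$ with $g(0)=1$ lies in $HP_e(G)$ for some rational filtration: repeat each term of the lower central series $\deg\log g$ times.

Under pointwise multiplication, $HP_e(G)$ is a simply connected nilpotent Lie group with graded Lie algebra $\bigoplus_kt^k\g_k$. The subgroup
\[
\Lambda=\{g\in HP_e(G):g(\Z)\subset\Gamma\}
\]
is a lattice (see \cite[Chapter 14]{HK18}), and the grading is rational. For $u\neq0$ define the \emph{dilation} $D_u$ by $(D_ug)(t)=g(ut)$. It is an automorphism of $HP_e(G)$, and
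\[
X_k(D_ug)=u^kX_k(g).
\]
If $s\in\N$, then $D_s\Lambda\subset\Lambda$, so $D_s$ acts continuously on $HP_e(G)/\Lambda$.

\subsection{The theorems of Furstenberg and Green--Tao}\

\begin{theorem}\cite[Theorem IV.1]{F67}\label{furstenberg}
If $\Sigma$ is non-lacunary and $\alpha\in\T$ is irrational, then $\Sigma\alpha$ is dense. Hence every nonempty closed $\Sigma$-invariant subset of $\T$ contains a rational point.
\end{theorem}

\begin{theorem}\cite[Theorem 2.9]{GT12}\label{GT}
Fix $G/\Gamma$ with a rational filtration of degree $w$, an infinite arithmetic progression $\cP\subset\N$, and $\delta>0$. There exist a finite set $F$ of nonzero horizontal characters and $C>0$ such that, for all $g\in HP_e(G)$ and $M\geq1$, either $\{g(j)\Gamma:j\in\cP,\ j\leq M\}$ is $\delta$-dense in $G/\Gamma$, or some $\eta\in F$ satisfies $\|\eta(X_k(g))\|\leq CM^{-k}$ for $k=1,\ldots,w$.
\end{theorem}

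To obtain this form, write $\cP=\{j_1+Qn:n\geq0\}$ and apply the cited theorem to $n\mapsto g(j_1+Qn)$. It bounds modulo $1$ the coefficients $\alpha_i$, $i\geq1$, of $\eta(\log g(j_1+Qn))$ in the basis $\binom ni$. Each $\eta(X_k(g))$ is a fixed rational combination of the $\alpha_i$ with $i\geq k$, and we absorb the denominators into $\eta$.

\subsection{Ultrapowers}\

In Section \ref{sec:density} we work in an ultrapower along a non-principal ultrafilter on $\N$, and $\ns{A}$ denotes the ultrapower of $A$. Elements of $\N$, $\Q$, $\R$ or $X$ are \emph{standard}. We write $x=O(y)$ if $|x|\leq Cy$ for some $C\in\N$, and $x=o(y)$ if $|x|\leq y/C$ for every $C\in\N$. A positive hyperreal is \emph{unlimited} if it is not $O(1)$. Every $y\in\ns{X}$ has a standard part $\st(y)\in X$.

Besides transfer we use \emph{saturation}: countably many internal conditions can be met simultaneously if any finitely many of them can. In particular, an internal subset of $\ns{\N}$ with arbitrarily large standard elements has an unlimited element.

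\section{Non-lacunary semigroups in nilsystems}\label{sec:rational}

\subsection{Rational points in invariant sets}\

We state the result for graded groups, a class that contains $HP_e(G)$ and is closed under the quotients we need.

\begin{prop}\label{rational}
Let $N$ be a connected, simply connected nilpotent Lie group with a lattice $\Lambda$ and a rational grading $\n=\bigoplus_{k\geq1}\n_k$ of its Lie algebra. Let $D_s$ be the automorphism acting on $\n_k$ as $s^k$, and assume that $D_s\Lambda\subset\Lambda$ for all $s\in\N$. Let $\Sigma$ be non-lacunary. Then every nonempty closed set $Y\subset N/\Lambda$ invariant under all $D_s$, $s\in\Sigma$, contains a rational point.
\end{prop}

\begin{proof}
We use induction on $\dim N$, the case of dimension $0$ being trivial. Let $k$ be maximal with $\n_k\neq0$, take a nonzero rational $v\in\n_k$, and put $Z=\exp(\R v)$. This subgroup is central and invariant under dilations, and $N/Z$ satisfies the hypotheses. So the image of $Y$ in $N/Z\Lambda$ contains a rational point $\bar y$.

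The dilations $D_s$ preserve $Q^{-1}\n_\Z$ for any graded lattice $\n_\Z$ and any $Q\in\N$. Hence the orbit of $\bar y$ is finite. Take multiplicatively independent $a,b\in\Sigma$. After replacing them by powers, we may assume that $D_a$ and $D_b$ are idempotent on this orbit. Replacing $\bar y$ by $D_{ab}\bar y$, we may then assume that both maps fix $\bar y$.

Choose a rational point $y_0\in N/\Lambda$ above $\bar y$. The fiber $Zy_0$ is a circle. Identify it with $\T$, with $y_0$ as origin, so that its rational points correspond to $\Q/\Z$. Since $D_ay_0$ and $D_by_0$ are rational, the two maps act on the fiber by
\[
z\mapsto a^kz+r_1,\qquad z\mapsto b^kz+r_2,\qquad r_1,r_2\in\Q/\Z.
\]
Choose $Q\in\N$ with $Qr_1=Qr_2=0$. The set $\{Qz:z\in Y\cap Zy_0\}$ is nonempty, closed, and invariant under multiplication by $a^k$ and $b^k$. By Theorem \ref{furstenberg} it contains a rational point. Hence so does $Y\cap Zy_0$.
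\end{proof}

\subsection{Proof of Theorem \ref{recurrence}}\

\begin{proof}[Proof of Theorem \ref{recurrence}]
Rotations on finite cyclic groups show that (2) implies (1).

Assume (1). Let $X_0$ be the component of $x$ and choose $m\in\N$ with $T^mX_0=X_0$. By Lemma \ref{lift} we can write $X_0=G/\Gamma$ and $T^{mn}x=h(n)\Gamma$ for a polynomial map $h$. Define
\[
g(t)=\Big(h(0)^{-1}h\big(p_i(mt)/m\big)\Big)_{1\leq i\leq l}\in G^l .
\]
Then $g\in HP_e(G^l)$ for a suitable filtration. Note that $p_i(mt)/m\in\Z[t]$.

By Proposition \ref{rational} there exist $s_j\in\Sigma$ and a rational element $\phi\in HP_e(G^l)$ such that $(D_{s_j}g)\Lambda\to\phi\Lambda$. Choose $Q\in\N$ with $D_Q\phi\in\Lambda$. By (1), $R$ contains an integer $mk$ with $Q\mid k$. Then
\[
(D_{ks_j}g)\Lambda\longrightarrow(D_k\phi)\Lambda=\Lambda.
\]
Evaluating at $t=1$ and translating by $h(0)$ in each coordinate, we get $T^{p_i(mks_j)}x\to x$ for every $i$. As $mks_j\in R$, this proves (2).
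\end{proof}

\section{Semigroups of large rank in nilsystems}\label{sec:density}

\subsection{The example}\

We first show that some hypothesis like that of Theorem \ref{main} is necessary. The construction is that of Maucourant \cite{M10}, in a slightly more general form.

\begin{exam}\label{example}
Let $\Sigma$ be finitely generated, and suppose that each generator is divisible by one of $r$ integers $p_1,\ldots,p_r>1$. Then there is $\alpha\in\T^{2r}$ such that $\N\alpha$ is dense and $\Sigma\alpha$ is not.
\end{exam}

Indeed, for $1\leq i\leq r$ and $\iota\in\{0,1\}$ put
\[
\alpha_{i,\iota}=\sum_{k\geq1,\ k\equiv\iota\ (\mathrm{mod}\ 2)}\epsilon_{i,k}\,p_i^{-k!},\qquad\epsilon_{i,k}\in\{0,1\}.
\]
Each of these can take uncountably many values, so we can make them rationally independent together with $1$. There is $P>1$ such that every $s\in\Sigma\setminus\{1\}$ satisfies $p_i^e\mid s$ and $s\leq P^e$ for some $i$ and some $e\geq1$. Choose $k$ with $k!\leq e<(k+1)!$, and let $\iota\equiv k\pmod 2$. Then
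\[
\|s\alpha_{i,\iota}\|\leq2P^{(k+1)!}\,2^{-(k+2)!},
\]
which tends to $0$ as $s\to\infty$. So only finitely many points of $\Sigma\alpha$ have all their coordinates in $(1/4,3/4)$.

Thus $r$ generators do not suffice in any dimension $d\geq2r$. Also, no finite set of even generators suffices in dimension $2$.

\medskip

Here is the plan for Theorem \ref{finitary}. Using two generators, we dilate $g$ by some $q$ so that it comes close to a proper rational subgroup. We choose $q$ extremal with respect to one of these generators, say $a$. The other generators fill out cosets of the subgroup, by induction on the dimension. Dividing $q$ by powers of $a$ spreads these cosets over the nilmanifold. Each step uses up only the generator $a$. The idea of moving along a subgroup with generators that do not enlarge the transversal displacement goes back to isolation arguments such as those in \cite{LW12}.

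\subsection{Resonant characters}\

Fix $X=G/\Gamma$ and a rational filtration of degree $w$. Let
\[
\cQ=\{m/Q:m\in\ns{\Z},\ Q\in\N\}
\]
be the ring of hyperrationals with standard denominator. Its only infinitesimal element is $0$.

\begin{definition}
For $g\in\ns{HP_e(G)}$ and unlimited $M$, let
\[
\Res(g,M)=\big\{\eta\in E(G):\ \eta(X_k(g))\in\cQ+O(M^{-k})\ \text{for } k=1,\ldots,w\big\}.
\]
We call $g$ \emph{$M$-smooth} if $X_k(g)=O(M^{-k})$ for all $k$. We call $g$ \emph{rational} if all $X_k(g)$ lie in $Q^{-1}\cdot\ns{\g_\Z}$ for some $Q\in\N$.
\end{definition}

The set $\Res(g,M)$ is a subspace of $E(G)$, and it decreases as $M$ increases. It does not change if $M$ is multiplied by a standard positive number, or if $g$ is replaced by $D_ug$ with $u\in\Q\setminus\{0\}$. By the Baker--Campbell--Hausdorff formula, the $M$-smooth elements form a group, and so do the rational ones. If $\epsilon$ is $M$-smooth and $t=o(M)$, then $\epsilon(t)$ is infinitely close to $1$.

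\begin{lemma}\label{smaller}
There is an unlimited $M'=o(M)$ with $\Res(g,M')=\Res(g,M)$.
\end{lemma}

\begin{proof}
For each $\eta\notin\Res(g,M)$ there is $k=k(\eta)$ such that $\|Q\eta(X_k(g))\|>CM^{-k}$ for all $Q,C\in\N$. Consider the following conditions on $M'$, for all such $\eta$ and all $Q,C\in\N$:
\[
C<M'<M/C,\qquad\|Q\eta(X_k(g))\|>C(M')^{-k}.
\]
There are countably many of them, and any finitely many hold for $M'=M/C'$ with $C'\in\N$ large. We conclude by saturation.
\end{proof}

The next lemma is a form of the factorization theorem of \cite{GT12}. A rational subgroup $G'$ always carries the filtration $(G'\cap G_k)$.

\begin{lemma}\label{factor}
Let $g\in\ns{HP_e(G)}$ and let $M$ be unlimited. There exist a rational subgroup $G'$ and a factorization $g=\epsilon g'\gamma$ in $\ns{HP_e(G)}$ such that $\epsilon$ is $M$-smooth, $\gamma$ is rational, $g'\in\ns{HP_e(G')}$, and $\Res(g',M)=0$ in $E(G')$. If $\Res(g,M)\neq0$, then $\dim G'<\dim G$.
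\end{lemma}

\begin{proof}
If $\Res(g,M)=0$, take $G'=G$. Otherwise let $0\neq\eta\in\Res(g,M)$, and write $\eta(X_k(g))=\rho_k+\delta_k$ with $\rho_k\in\cQ$ and $\delta_k=O(M^{-k})$. If $\eta$ does not vanish on $\g_k$, choose a rational $Y_k\in\g_k$ with $\eta(Y_k)=1$. If it does, put $Y_k=0$. Let
\[
\epsilon_1(t)=\exp\Big(\sum_kt^k\delta_kY_k\Big),\qquad\gamma_1(t)=\exp\Big(\sum_kt^k\rho_kY_k\Big).
\]
Then $\epsilon_1^{-1}g\gamma_1^{-1}$ takes values in the proper rational subgroup $\exp(\ker\eta)$. We apply induction on the dimension to it.
\end{proof}

\begin{lemma}\label{periodic}
Let $\gamma\in\ns{HP_e(G)}$ be rational. There is $Q\in\N$ such that for every $m\in\N$ and $j\in\ns{\Z}$, the point $\gamma(j/m)\Gamma$ is a standard rational point that depends only on $m$ and on $j$ modulo $Qm^w$.
\end{lemma}

\begin{proof}
The logarithm of $\gamma(j/m)$ has a standard denominator. So the point belongs to a standard finite set of rational points.

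By the Baker--Campbell--Hausdorff formula, $\log(\gamma(t)^{-1}\gamma(t'))$ is a polynomial in $(t,t')$ of total degree at most $w$, with coefficients in $Q_1^{-1}\cdot\ns{\g_\Z}$ for some $Q_1\in\N$. It vanishes for $t=t'$. So it equals $(t-t')P(t,t')$, where $P$ has degree at most $w-1$ and coefficients in the same group. At $(t,t')=(j/m,j'/m)$ its value therefore lies in $(j-j')m^{-w}Q_1^{-1}\cdot\ns{\g_\Z}$. Take $Q=Q_1Q_2$, where $Q_2\g_\Z\subset\log\Gamma$.
\end{proof}

We also need an elementary fact about powers.

\begin{lemma}\label{powers}
Let $a,c>1$ be coprime. There is $e\in\N$ such that for every $f\geq e$, every residue class modulo $a^f$ that is congruent to $1$ modulo $a^e$ contains a power of $c$.
\end{lemma}

\begin{proof}
Replacing $c$ by a power, assume that $c\equiv1\pmod{a^2}$. For each prime $p\mid a$, $c$ is a nontrivial element of $1+p^2\Z_p\cong\Z_p$, so its powers are dense in an open subgroup $U_p$. The groups $U_p$ are pro-$p$ groups for distinct primes $p$. Hence the powers of $c$ are dense in the open subgroup $\prod_{p\mid a}U_p$ of $\prod_{p\mid a}\Z_p^\times$.
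\end{proof}

\subsection{Density in the absence of resonance}\

\begin{prop}\label{key}
Let $d\geq\dim G$, and let $\Sigma$ be generated by pairwise coprime integers $c_0,\ldots,c_d>1$. Let $g\in\ns{HP_e(G)}$, let $M$ be unlimited, and assume that $\Res(g,M)=0$. Then the set
\[
Y=\{\st(g(s)\Gamma):s\in\ns{\Sigma},\ s=o(M)\}
\]
is equal to $X=G/\Gamma$.
\end{prop}

\begin{proof}
We argue by induction on $\dim G$, for all lattices, filtrations and generators at once. There is nothing to prove if $\dim G=0$, so assume that $d\geq\dim G\geq1$. By saturation $Y$ is closed, and it suffices to show that it is dense. Write $X_k=X_k(g)$, and let $\Sigma_0$ be the semigroup generated by $c_0$ and $c_1$.

\medskip

\noindent{\bf Claim 1:} There exist $q\in\ns{\Sigma_0}$ and $M_1\leq M$ such that $M_1/q$ is unlimited,
\[
\Res(g,M_1)=0\qquad\text{and}\qquad\Res(D_qg,M_1/q)\neq0.
\]

\begin{proof}[Proof of Claim 1]
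By Lemma \ref{smaller} there is an unlimited $M_0=o(M)$ with $\Res(g,M_0)=0$. Choose a power $s_0$ of $c_0$ with $M_0\leq s_0\leq c_0M_0$, and fix $0\neq\eta\in E(G)$. Let $z\in\T^w$ be the standard part of $(s_0^k\eta(X_k))_{1\leq k\leq w}$.

Apply Proposition \ref{rational} to $\T^w$ with the weights $1,\ldots,w$. It shows that the closure of the $\Sigma_0$-orbit of $z$ contains a point killed by some $Q\in\N$. So for each $C\in\N$ there is a standard $s\in\Sigma_0$ with
\[
ss_0<M/C\qquad\text{and}\qquad\|Q(ss_0)^k\eta(X_k)\|<1/C\quad(1\leq k\leq w).
\]
By saturation, some $s\in\ns{\Sigma_0}$ satisfies these inequalities for all $C$ at once. Put $q=ss_0$. We can then choose an unlimited $L\leq M/q$ such that $\|Qq^k\eta(X_k)\|\leq L^{-k}$ for all $k$. Put $M_1=qL$. Then $\eta\in\Res(D_qg,L)$, and $\Res(g,M_1)=0$ because $M_1\geq M_0$.
\end{proof}

Fix $M_1$. For a divisor $q'\in\ns{\Sigma_0}$ of $q$, let
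\[
W(q')=\Res(D_{q'}g,M_1/q').
\]
Thus $\eta\in W(q')$ if and only if $\eta(X_k)\in(q')^{-k}\cQ+O(M_1^{-k})$ for every $k$. It follows that $W(q'')\subset W(q')$ when $q''\mid q'$, with equality when $q'/q''$ is standard. By Claim 1, $W(1)=0$ and $W(q)\neq0$.

For $\eta\in W(q')$ there are unique $\rho_k\in\cQ$ with
\begin{equation}\label{rho}
(q')^k\eta(X_k)=\rho_k+O\big((M_1/q')^{-k}\big).
\end{equation}
If $b\in\ns{\Sigma_0}$ divides $q'$, then this uniqueness gives
\begin{equation}\label{divide}
\eta\in W(q'/b)\quad\Longleftrightarrow\quad b^{-k}\rho_k\in\cQ\ \text{ for all }k.
\end{equation}

\medskip

\noindent{\bf Claim 2:} After replacing $q$ by a divisor, and possibly exchanging $c_0$ and $c_1$, we have $q=a^uq_0$, where $a=c_0$, $u$ is unlimited, $q_0$ is a power of $c_1$, and
\begin{equation}\label{jump}
W(q)\neq0,\qquad W(q/a^h)=0\quad\text{for every unlimited }h\leq u.
\end{equation}

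\begin{proof}[Proof of Claim 2]
Write $q=c_0^uc_1^v$. If $W(c_1^v)\neq0$, replace $q$ by $c_1^v$ and exchange the two generators. In either case we now have $q=a^uq_0$ with $W(q_0)=0$ and $W(q)\neq0$.

The spaces $W(q/a^h)$, $0\leq h\leq u$, are nested subspaces of the finite-dimensional space $E(G)$. So some $\eta\neq0$ lies in all of those that are nonzero. Multiplying $\eta$ by a standard integer, we may assume that the numbers $\rho_k$ in \eqref{rho}, for $q'=q$, are hyperintegers. Let $h_0$ be the largest $h\in[0,u]$ such that $a^{hk}\mid\rho_k$ for all $k$. It exists because this condition is internal.

By \eqref{divide}, $\eta\in W(q/a^{h_0})$. Since $W(q_0)=0$, it follows that $u-h_0$ is unlimited. Now let $h\leq u-h_0$ be unlimited, and suppose that $W(q/a^{h_0+h})\neq0$. Then this space contains $\eta$. By \eqref{divide} there is $Q\in\N$ with $a^{(h_0+h)k}\mid Q\rho_k$ for all $k$. As $Q$ is standard and $h$ is unlimited, this gives $a^{(h_0+1)k}\mid\rho_k$ for all $k$, contrary to the choice of $h_0$. So $q/a^{h_0}$ is the required divisor.
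\end{proof}

From now on $q$ is as in Claim 2 and $L=M_1/q$. Note that $L$ is unlimited, that $q/a^h\in\ns{\Sigma}$ for every $h\in\N$, and that $c_1,\ldots,c_d$ are coprime to $a$.

\medskip

\noindent{\bf Claim 3:} There is a standard infinite arithmetic progression $\cP\subset\N$ such that
\[
\st\big(g(qj/a^h)\Gamma\big)\in Y\qquad\text{for all }h\in\N\text{ and all }j\in\ns{\cP}\text{ with }j=o(L).
\]

\begin{proof}[Proof of Claim 3]
Apply Lemma \ref{factor} to $D_qg$ at scale $L$. Since $W(q)\neq0$, we get
\[
g(qt)=\epsilon(t)g'(t)\gamma(t),
\]
where $g'\in\ns{HP_e(G')}$, $\Res(g',L)=0$ and $\dim G'<\dim G$. Let $Q$ be given by Lemma \ref{periodic} for $\gamma$, and let $Q_0$ be its largest divisor coprime to $a$.

Choose $\nu\in\N$ with $c_i^{2\nu}\equiv c_i^\nu\pmod{Q_0}$ for $i=1,\ldots,d$, and put $j_1=(c_1\cdots c_d)^\nu$. Then
\begin{equation}\label{idem}
j_1c_i^\nu\equiv j_1\pmod{Q_0},\qquad i=1,\ldots,d.
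\end{equation}
Let $e$ be given by Lemma \ref{powers} for $a$ and $c_1^\nu$, and define
\[
\cP=\{j\in\N:j\equiv j_1\pmod{Q_0a^e}\}.
\]
This progression does not depend on $h$.

Fix $h\in\N$ and $j\in\ns{\cP}$ with $j=o(L)$. Choose $f\in\N$, $f\geq e$, with $Qa^{hw}\mid Q_0a^f$. By Lemma \ref{powers} and \eqref{idem}, there is a standard $j_0=j_1c_1^{\nu n}\in\Sigma$ with $j_0\equiv j\pmod{Q_0a^f}$. Let $\Sigma'$ be generated by the $d$ pairwise coprime integers
\[
c_i^{\,\nu\varphi(a^f)},\qquad i=1,\ldots,d,
\]
where $\varphi$ is Euler's function. For every $s\in\ns{\Sigma'}$ we have $j_0s\equiv j\pmod{Q_0a^f}$. By Lemma \ref{periodic}, the point $y=\gamma(j/a^h)\Gamma$ is standard and rational, and it equals $\gamma(j_0s/a^h)\Gamma$ for all these $s$.

Put $g''=D_{j_0/a^h}g'$, so that $\Res(g'',L)=0$. If $s\in\ns{\Sigma'}$ and $s=o(L)$, then $\epsilon(j_0s/a^h)$ is infinitely close to $1$, and hence
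\[
\st\big(g(qj_0s/a^h)\Gamma\big)=\st\big(g''(s)y\big).
\]
The left side belongs to $Y$, because $(q/a^h)j_0s\in\ns{\Sigma}$ and this number is $o(M)$. The orbit $G'y$ is the quotient of $G'$ by a lattice commensurable with $G'\cap\Gamma$, and $\Sigma'$ has $d\geq\dim G'+1$ pairwise coprime generators. So, by the induction hypothesis, the right side takes every value in $G'y$. Therefore $G'y\subset Y$.

Finally, $\st(g(qj/a^h)\Gamma)=\st(g'(j/a^h)y)$, and this point lies in the compact set $G'y$.
\end{proof}

By Lemma \ref{smaller}, choose an unlimited $L'=o(L)$ with $\Res(D_qg,L')=W(q)$.

\medskip

\noindent{\bf Claim 4:} For every standard $\delta>0$ there is $h\in\N$ such that the set
\[
\{g(qj/a^h)\Gamma:j\in\ns{\cP},\ j\leq L'\}
\]
is $\delta$-dense in $\ns{X}$.

\begin{proof}[Proof of Claim 4]
Suppose not, and apply Theorem \ref{GT}, by transfer, to $D_{q/a^h}g$ for each $h\in\N$. The finite set $F$ and the constant $C$ do not depend on $h$. So there is one $\eta\in F$ such that, for infinitely many $h\in\N$,
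\begin{equation}\label{obstruction}
\|a^{-hk}q^k\eta(X_k)\|\leq C(L')^{-k},\qquad k=1,\ldots,w.
\end{equation}
Any one such $h$ shows that $\eta\in\Res(D_qg,L')=W(q)$.

Let $\rho_k$ be as in \eqref{rho}, with $q'=q$. By \eqref{obstruction}, the element $a^{-hk}\rho_k$ of $\cQ$ is infinitely close to a hyperinteger, so it is a hyperinteger. Thus the internal set
\[
\{h\leq u:\ a^{-hk}\rho_k\in\ns{\Z}\ \text{ for all }k\}
\]
has arbitrarily large standard elements, and so it has an unlimited element $h$. By \eqref{divide}, $\eta\in W(q/a^h)$. As $\eta\neq0$, this contradicts \eqref{jump}.
\end{proof}

Claims 3 and 4 show that $Y$ is dense in $X$, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{finitary}}\

\begin{proof}[Proof of Theorem \ref{finitary}]
We may assume that $d\geq1$ and that $\Sigma$ is generated by $d+1$ pairwise coprime integers greater than $1$. Enumerate the nonzero horizontal characters as $\eta_1,\eta_2,\ldots$, and suppose that the theorem fails for some $\delta$. Then for each $i\in\N$ there are $g_i\in HP_e(G)$ and $M_i\geq1$ such that $\{g_i(s)\Gamma:s\in\Sigma,\ s\leq M_i\}$ is not $\delta$-dense, while
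\[
\max_{1\leq k\leq w}M_i^k\,\|\eta_j(X_k(g_i))\|>i\qquad\text{for }j=1,\ldots,i.
\]
In particular $M_i\to\infty$. Let $g$ and $M$ be the elements of the ultrapower defined by $(g_i)$ and $(M_i)$.

If $\Res(g,M)$ contained a nonzero element, some integer multiple of it would be a horizontal character $\eta_j$ with $\|\eta_j(X_k(g))\|=O(M^{-k})$ for all $k$. This is excluded by construction, so $\Res(g,M)=0$. By Proposition \ref{key}, each point of a fixed finite $\delta/2$-dense subset of $X$ is infinitely close to $g(s)\Gamma$ for some $s\in\ns{\Sigma}$ with $s\leq M$. Hence $\{g_i(s)\Gamma:s\in\Sigma,\ s\leq M_i\}$ is $\delta$-dense for some $i$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{infinite}}\

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lift}, the first statement follows from the second. Replacing $g$ by $g(0)^{-1}g$, we may assume that $g\in HP_e(G)$ for some rational filtration.

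Suppose that $\{g(s)\Gamma:s\in\Sigma\}$ is not $\delta$-dense for some $\delta>0$. Apply Theorem \ref{finitary} and let $M\to\infty$. Since $F$ is finite, we obtain a nonzero horizontal character $\eta$ with $\eta(X_k(g))\in\Z$ for all $k$. Then $\eta(\log g(n))\in\Z$ for all $n\in\N$. But $\eta\circ\log$ induces a continuous map from $G/\Gamma$ onto $\T$, so $\{g(n)\Gamma:n\in\N\}$ is not dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
We may assume that $(X,T)$ is minimal, with $m$ components of dimension $d$. Fix $s_0\in\Sigma$, and let $X_0$ be the component containing $T^{s_0}x$. It suffices to show that $X_0$ lies in the closure of $\{T^sx:s\in\Sigma\}$.

The system $(X_0,T^{s_0m})$ is minimal. By Lemma \ref{lift} we can write $X_0=G/\Gamma$ and $T^{s_0(1+mn)}x=h(n)\Gamma$ for a polynomial map $h$. Put $g(t)=h((t-1)/m)$. The set $\{g(n)\Gamma:n\in\N\}$ contains $\{h(n)\Gamma:n\in\N\}$, so it is dense.

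Choose $d+1$ pairwise coprime elements of $\Sigma$ that are greater than $1$ and coprime to $m$. Their $\varphi(m)$-th powers generate a semigroup $\Sigma'\subset\Sigma$ whose elements are all congruent to $1$ modulo $m$. For $s\in\Sigma'$ we have $T^{s_0s}x=g(s)\Gamma$, and these points are dense in $X_0$ by Theorem \ref{main}.
\end{proof}

\begin{remark}
Let $r(d)$ be the least integer for which Question \ref{question} (1) has a positive answer. Theorem \ref{main} and Example \ref{example} give
\[
\lfloor d/2\rfloor+1\leq r(d)\leq d+1,
\]
both for tori and for nilsystems. We do not determine its exact value. Our proof also gives no effective bounds for $F$ and $C$ in Theorem \ref{finitary}.
\end{remark}

\end{document}
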